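\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Step}{Step}
\newtheorem{ntt}{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\AAut}{AAut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

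\title[Homogeneous affine varieties over abelian varieties]
{Homogeneous affine varieties over abelian varieties and their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, over every abelian variety of dimension $d$, a bundle of affine
spaces whose total space is affine of dimension $4d$ and to which the
translations lift in algebraic families. The total space has only constant
invertible functions and its automorphism group is transitive, but it is not
unirational and the action is not $2$-transitive. This disproves the conjecture
of Arzhantsev, Shakhmatov and Zaitseva on the transitivity degree in every
dimension at least four.

In contrast, we prove that homogeneous complex affine varieties of dimension at
most three are rational. We also give a rational flexible affine variety for
which the connected algebraic subgroups do not generate a dense subgroup of the
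neutral component of the automorphism group.
\end{abstract}

\section{Introduction}

In the classical theory of transformation groups, a connected algebraic group
which acts faithfully on an affine variety is linear. Its orbits are therefore
unirational, and it has no non-trivial homomorphism to an abelian variety. The
full automorphism group $\Aut(X)$ of an affine variety $X$ is usually infinite
dimensional. It is an affine ind-group (\cite{Sha, FK}), and it has been
studied mainly through its algebraic subgroups.

The most effective tool has been the subgroup $\SAut(X)$ generated by the
actions of $\G_a$. A smooth affine variety $X$ is called {\it flexible} if
$\SAut(X)$ acts transitively on it. By \cite[Theorem 0.1, Proposition
5.1]{AFKKZ}, a flexible $X$ is unirational, and if $\dim X\ge 2$ then
$\SAut(X)$ is $m$-transitive for every $m$.

More generally, following \cite{ASZ}, a variety $X$ is called {\it homogeneous}
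if $\Aut(X)$ acts transitively on it. Its {\it transitivity degree} $\theta(X)$
is the supremum of those $m$ for which the action is $m$-transitive. A
non-constant invertible function forces $\theta(X)=1$ (\cite[\S 3]{ASZ}). The
main conjecture of {\it loc.\ cit.} is that there is no other obstruction. Here
and below, the base field $k$ is algebraically closed of characteristic $0$.

\begin{conj}[{\cite[Conjecture 6.1]{ASZ}}]\label{conj}
Let $X$ be an irreducible homogeneous quasi-affine variety with $\dim X\ge 2$
and $\cO(X)^\times=k^\times$. Then $\theta(X)=\infty$.
\end{conj}

It is known to hold, each time because $X$ turns out to be flexible, for
\begin{itemize}
\item toric varieties (\cite{AKZ}, \cite[\S 4]{ASZ}),
\item homogeneous spaces of algebraic groups (\cite{AFKKZ}, \cite[\S 5]{ASZ}),
\item complex affine surfaces (\cite{Giz}),
\item smooth suspensions over flexible affine varieties (\cite{AKZ, AZ}).
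\end{itemize}

We show that the conjecture is false, because the neutral component
$\Aut^\circ(X)$ can have an abelian variety as a quotient. Let
$\AAut(X)\subset\Aut^\circ(X)$ be the subgroup generated by all connected
algebraic subgroups.

\begin{Thm}[cf., Theorem \ref{main}, Corollary \ref{main.cor}]\label{intro.A}
Let $A$ be an abelian variety of dimension $d\ge 1$ and let $n\ge 4d$. There is
a smooth affine variety $X$ of dimension $n$, with a Zariski locally trivial
$\A^{n-d}$-bundle structure $\pi\colon X\to A$, such that
\begin{enumerate}
\item $\Aut^\circ(X)$ acts transitively on $X$ and surjects onto $A$,
\item the orbits of the closure of $\AAut(X)$ are the fibers of $\pi$,
\item $\cO(X)^\times=k^\times$, $\theta(X)=1$, and $X$ is not unirational.
\end{enumerate}
In particular, Conjecture \ref{conj} fails in every dimension $n\ge 4$.
\end{Thm}

The smallest example is easy to write down. Let $\wp\colon E\to\PP^1$ be a
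double cover by an elliptic curve and let $J$ be the complement of its graph in
$E\times\PP^1$. Then $X$ is the product of $\A^1$ with the total space of the
canonical bundle of $J$.

\vspace{2mm}
We complement Theorem \ref{intro.A} in two directions. Firstly, four is the
least dimension of a non-unirational homogeneous affine variety.

\begin{Thm}[cf., Theorem \ref{three}, Corollary \ref{three.cor}]\label{intro.B}
For a smooth complex affine variety $X$ of dimension at most three,
$\Aut^\circ(X)$ acts trivially on the Albanese variety of $X$. Every
homogeneous complex affine variety of dimension at most three is rational.
\end{Thm}

The proof uses a recent theorem of Perepechko \cite{Per} and a topological
argument to reduce to $\A^2$-bundles over an elliptic curve. These are excluded
by an inequality for the degree of the relative canonical bundle (Lemma
\ref{ineq}).

Secondly, the gap between $\AAut(X)$ and $\Aut^\circ(X)$ does not come only
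from the Albanese variety. It can be present when $\SAut(X)$ is already
infinitely transitive, in which case we detect it by algebraic $K$-theory.

\begin{Thm}[cf., Theorem \ref{flex}]\label{intro.C}
There is a smooth rational flexible affine variety $X$ such that the closure of
$\AAut(X)$ has infinite index in $\Aut^\circ(X)$.
\end{Thm}

We do not decide Conjecture \ref{conj} in dimension three. This point, and the
relation of our results to \cite{BD, Dub, Per}, are discussed at the end of the
paper.

\section{Generalities on families of automorphisms}\label{sec:gen}

This section fixes the notation and introduces the varieties to be studied. For
Theorem \ref{intro.A}, the reader needs only Lemma \ref{alb} and
\S\ref{sec:dev}.

\subsection{Setup of the groups}

\begin{ntt}\label{not}
Varieties are irreducible, and we identify a vector bundle with its total
space. A {\it family of automorphisms} $(g_s)_{s\in S}$ of an affine variety
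$X$ is an automorphism of $S\times X$ over $S$. This is the same as a morphism
$S\to\Aut(X)$ of ind-varieties (\cite[Theorem 5.1.1]{FK}). A subset of
$\Aut(X)$ is closed if its intersection with every closed algebraic subset is
closed. The neutral component $\Aut^\circ(X)$ is a normal subgroup of countable
index, and each of its elements lies, together with the identity, in a family
over a smooth curve (\cite[Proposition 2.2.1, Remark 2.2.3]{FK}). We identify
$\G_a$-actions with locally nilpotent derivations of $\cO(X)$.

For a smooth $X$ with a base point $x_0$, we write $\alpha\colon X\to\Alb(X)$
for the Albanese morphism, i.e., the universal morphism to an abelian variety
which sends $x_0$ to $0$. The group $\Aut(X)$ acts on the variety $\Alb(X)$ and
$\alpha$ is equivariant.
\end{ntt}

\begin{lem}\label{alb}
Let $X$ be smooth and affine. The map
\[
a\colon\Aut^\circ(X)\to\Alb(X),\qquad a(g):=\alpha(gx_0),
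\]
is a homomorphism of ind-groups and satisfies $\alpha(gx)=\alpha(x)+a(g)$. Its
kernel contains the closure $\overline{\AAut(X)}$.
\end{lem}

\begin{proof}
Take a family $(g_s)$ over a smooth curve $S$ which contains the identity. A
morphism from a product of two smooth varieties to an abelian variety is a sum
of morphisms from the factors (\cite[Chapter II, \S 1]{Lang}). Hence
$\alpha(g_sx)-\alpha(g_sx_0)$ does not depend on $s$, so it equals $\alpha(x)$.
This gives the formula, and thus $a$ is a homomorphism. It is a morphism by
definition, so its kernel is closed. A connected algebraic subgroup of
$\Aut(X)$ is linear, hence rational, so it lies in the kernel.
\end{proof}

The following theorem is used only in \S\ref{sec:three}.

\begin{Thm}[{\cite[Theorems 1.2, 1.3]{Per}}]\label{per}
Let $X$ be an affine variety. If $X$ has no non-trivial $\G_a$-action, then
$\Aut^\circ(X)$ is an algebraic torus. If $X$ has such actions and all of them
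have the same ring of invariants, then $\Aut^\circ(X)=\AAut(X)$.
\end{Thm}

\subsection{Framed Jouanolou devices and examples}\label{sec:dev}

Recall that a Jouanolou device of a variety is a torsor under a vector bundle
whose total space is affine (\cite{Jou}). We add a framing and allow
parameters.

\begin{defn}\label{device}
Let $Y$ be a projective variety of dimension $d\ge 1$ and $S$ a variety. A
{\it framed device} of $Y$ over $S$ is a triple $\bJ=(V,J,\iota)$ consisting of
\begin{enumerate}
\item a vector bundle $V$ of rank $d$ on $S\times Y$,
\item a $V$-torsor $J\to S\times Y$ such that $J\to S$ is an affine morphism,
\item an embedding $\iota\colon V\hookrightarrow\cO^{2d}$ as a subbundle.
\end{enumerate}
We put $W:=\cO^{2d}/\iota(V)$ and define the {\it affine model} of $\bJ$ as
\[
X(\bJ):=J\times_{S\times Y}(W\oplus\cO^d).
\]
When $S$ is a point, we omit it from the terminology.
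\end{defn}

The affine model is a torsor over $S\times Y$ under $V\oplus W\oplus\cO^d$,
hence a Zariski locally trivial $\A^{3d}$-bundle. It is also a vector bundle
over $J$. In particular, when $S$ is a point, it is an affine variety of
dimension $4d$, which is smooth if $Y$ is.

\begin{lem}\label{general}
Let $P\subset\cO^N$ be a subbundle of rank $r$ on a variety $Y$ of dimension
$d$. A general linear map $k^N\to k^{r+d}$ is injective on every fiber of $P$.
\end{lem}

\begin{proof}
For each $y\in Y$, the linear maps which are not injective on $P_y$ form a
subset of codimension $d+1$. The union of these subsets is therefore not dense.
\end{proof}

\begin{ex}\label{exist}
Every projective variety $Y$ of dimension $d\ge1$ has a framed device. Indeed,
the pairs $(p,H)$ of a point and a hyperplane of $\PP^d$ with $p\notin H$ form
a torsor $J_0\to\PP^d$ under the cotangent bundle $\Omega_{\PP^d}$. It is
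affine, being the complement of an ample divisor in $\PP^d\times\check\PP^d$.
As in \cite[\S 3.3]{AF}, choose a finite morphism $\phi\colon Y\to\PP^d$ and
put $V:=\phi^*\Omega_{\PP^d}$ and $J:=Y\times_{\PP^d}J_0$. Then $J$ is finite
over $J_0$, hence affine. The dual of $V$ is globally generated, so $V$ is a
subbundle of a trivial bundle, and Lemma \ref{general} provides $\iota$.
\end{ex}

\begin{ex}\label{fourfold}
For an elliptic curve $Y=E$ and $\phi=\wp$, the surface $J$ is the complement
of the graph of $\wp$ in $E\times\PP^1$. We have $W\simeq V^{-1}$, and its
pullback to $J$ is the canonical bundle. So $X(\bJ)$ is the fourfold described
in the introduction.
\end{ex}

\section{Lifting theorem and its complements}\label{sec:3}

\subsection{Lifting theorem over abelian varieties}\label{sec:lift}

A Jouanolou device of an abelian variety is in general not isomorphic to its
translates. The theorem below says that this defect disappears on passing to
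the affine model.

\begin{Thm}\label{main}
Let $A$ be an abelian variety of dimension $d\ge 1$ and $\bJ$ a framed device
of $A$. For $m\ge 0$, put $X:=X(\bJ)\times\A^m$. Let $\pi\colon X\to A$ be the
projection and choose $x_0\in\pi^{-1}(0)$. Then the following hold.
\begin{enumerate}
\item\label{m1} $\pi$ is the Albanese morphism of $X$, and
$\cO(X)^\times=k^\times$.
\item\label{m2} Every automorphism of the variety $A$ lifts to $X$, and
$a\colon\Aut^\circ(X)\to A$ is surjective.
\item\label{m3} The orbits of each of the groups $\SAut(X)$, $\AAut(X)$ and
$\overline{\AAut(X)}$ are the fibers of $\pi$.
\end{enumerate}
\end{Thm}

Together with Example \ref{exist} and the next corollary, this proves Theorem
\ref{intro.A}.

\begin{cor}\label{main.cor}
In the setup of Theorem \ref{main}, $\Aut^\circ(X)$ acts transitively on $X$,
we have $\theta(X)=1$, and $X$ is neither unirational nor flexible.
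\end{cor}

\begin{proof}[Proof of Corollary \ref{main.cor} (assuming Theorem \ref{main})]
Transitivity follows from \eqref{m2} and \eqref{m3}. By \eqref{m1}, every
automorphism of $X$ permutes the fibers of $\pi$. So two points in one fiber
cannot be sent to two points in different fibers, and $\theta(X)=1$. Since $X$
dominates $A$, it is not unirational. It is not flexible by \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An invertible function on $X$, or a morphism from $X$ to an abelian variety, is
constant on the fibers of $\pi$, which are affine spaces. It descends to $A$
because $\pi$ has local sections. This proves \eqref{m1}, so Lemma \ref{alb}
applies with $\alpha=\pi$. For the remaining assertions it suffices to treat
$m=0$. We proceed in three steps.

\begin{Step}[Comparison of two devices]
We use Danielewski's fiber product trick \cite{Dan}, with parameters. The
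framing is what makes the result symmetric in the two devices.

\begin{lem}[key lemma]\label{key}
Let $\bJ=(V,J,\iota)$ and $\bJ'=(V',J',\iota')$ be framed devices of a
projective variety $Y$ over $S$, and let $s_0\in S$. After replacing $S$ by an
affine open neighborhood of $s_0$, there are a vector bundle $U$ on $S\times Y$
and isomorphisms over $S\times Y$
\[
X(\bJ)\simeq J\times_{S\times Y}J'\times_{S\times Y}U\simeq X(\bJ').
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
Put $d=\dim Y$. We apply Lemma \ref{general} to the subbundle
$V\oplus V'\subset\cO^{2d}\oplus\cO^{2d}$ on $\{s_0\}\times Y$. It gives
injective linear maps $\lambda,\lambda'\colon k^{2d}\to k^{3d}$ such that
\[
\lambda\iota+\lambda'\iota'\colon V\oplus V'\to\cO^{3d}
\]
is injective on the fibers at all points of $\{s_0\}\times Y$. As $Y$ is
proper, we may shrink $S$ to an affine neighborhood of $s_0$ so that this holds
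at all points of $S\times Y$. Then $J$ and $J'$ are affine, and the cokernel
$U$ is a vector bundle.

Since $\lambda$ is injective, $\cO^{3d}/\lambda\iota(V)\simeq W\oplus\cO^d$,
and similarly for $\lambda'$. Thus we have exact sequences of vector bundles
\[
0\to V'\to W\oplus\cO^d\to U\to 0,\qquad
0\to V\to W'\oplus\cO^d\to U\to 0.
\]
Because $J$ is affine, the first sequence splits after pullback to $J$, and the
$V'$-torsor $J'$ becomes trivial after pullback to $J$. Hence, with all
products taken over $S\times Y$,
\[
X(\bJ)=J\times(W\oplus\cO^d)\simeq J\times V'\times U\simeq J\times J'\times U.
\]
The same argument on $J'$, with the second sequence, gives
$X(\bJ')\simeq J\times J'\times U$.
\end{proof}
\end{Step}

\begin{Step}[Proof of \eqref{m2}]
For an automorphism $\psi$ of the variety $A$, Lemma \ref{key} applied to $\bJ$
and $\psi^*\bJ$ gives $X\simeq\psi^*X$ over $A$. This is a lift of $\psi$.

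To obtain families, pull $\bJ$ back by the two maps $A\times A\to A$ given by
$(s,y)\mapsto y$ and $(s,y)\mapsto y+s$. We get two framed devices of $A$ over
the first factor. Both affine models are $A\times X$ as varieties over that
factor, and their maps to $A\times A$ are
\[
(s,x)\mapsto(s,\pi(x))\qquad\text{and}\qquad(s,x)\mapsto(s,\pi(x)-s)
\]
respectively. By Lemma \ref{key}, they are isomorphic over $S\times A$ for an
open neighborhood $S$ of $0$. Such an isomorphism is a family $(g_s)_{s\in S}$
of automorphisms of $X$ with $\pi(g_sx)=\pi(x)+s$. The family $(g_sg_0^{-1})$
contains the identity and $a(g_sg_0^{-1})=s$. So the image of $a$ is a subgroup
which contains $S$, and it is therefore all of $A$.
\end{Step}

\begin{Step}[Proof of \eqref{m3}]
By Lemma \ref{alb}, the three groups preserve each fiber of $\pi$. It remains
to show that $\SAut(X)$ is transitive on each fiber. Lemma \ref{key} with
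$\bJ'=\bJ$ gives
\[
X\simeq J\times_AJ\times_AU.
\]
Each of the two projections $q_1,q_2\colon X\to J$ is a torsor under the
pullback of $V\oplus U$. This bundle is globally generated on the affine
variety $J$, and each global section defines a $\G_a$-action on $X$. Hence
$\SAut(X)$ is transitive on every fiber of $q_1$ and of $q_2$. Two points
$(j_1,j_2,u)$ and $(j_1',j_2',u')$ over the same point of $A$ are joined by
such fibers through $(j_1,j_2',u')$.
\end{Step}
This completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{The case of dimension at most three}\label{sec:three}

In this subsection $k=\C$. We prove the two assertions of Theorem
\ref{intro.B}.

\begin{Thm}\label{three}
Let $X$ be a smooth affine variety with $\dim X\le 3$. Then the homomorphism
$a\colon\Aut^\circ(X)\to\Alb(X)$ is trivial.
\end{Thm}

\begin{cor}\label{three.cor}
Every homogeneous affine variety $X$ with $\dim X\le 3$ is rational.
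\end{cor}

\begin{proof}[Proof of Corollary \ref{three.cor} (assuming Theorem \ref{three})]
The variety $X$ is smooth, and $\Aut^\circ(X)$ has countably many orbits on it.
By Theorem \ref{three}, $\alpha(X)$ is countable, so $\Alb(X)=0$. If $X$ has no
non-trivial $\G_a$-action, then $\Aut^\circ(X)$ is a torus by Theorem
\ref{per}. One of its orbits is dense, so $X$ is rational.

Otherwise take a locally nilpotent derivation $\partial\neq0$. Then $X$ is
birational to $Z\times\A^1$, where $Z$ is a smooth projective model of the
fraction field of $\ker\partial$. We have $\dim Z\le 2$ and $\Alb(Z)=0$, and we
may assume $\dim Z\ge 1$. By the classification of curves and surfaces, $Z$ is
rational once it is uniruled.

Suppose it is not uniruled. Then $X\dashrightarrow Z$ contracts the general
orbits of every connected algebraic subgroup of $\Aut(X)$, as they are
unirational. So $\AAut(X)$ fixes $\ker\partial$ pointwise. The kernel of a
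non-zero locally nilpotent derivation is algebraically closed in $\cO(X)$ and
has transcendence degree $\dim X-1$, so all such kernels equal $\ker\partial$.
By Theorem \ref{per}, $\Aut^\circ(X)=\AAut(X)$. Thus $\Aut^\circ(X)$ fixes a
non-constant function, which is impossible as it has countably many orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that $a$ is not trivial. Steps 1 and 2 show that $X$ is an
$\A^2$-bundle over an elliptic curve. Step 3 proves an inequality for such
bundles, and Step 4 derives a contradiction from it.
\setcounter{Step}{0}

\begin{Step}[The Albanese morphism]
By Lemma \ref{alb}, $\Aut^\circ(X)\neq\AAut(X)$. So Theorem \ref{per} gives
non-zero locally nilpotent derivations $\partial_1,\partial_2$ with different
kernels. As vector fields they are generically independent, and they are
tangent to the fibers of $\alpha$. Hence $\dim\alpha(X)\le\dim X-2\le1$.

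Choose a family $(g_c)_{c\in C}$ over a smooth curve, containing the identity,
on which $a$ is not constant. The set $a(C)$ generates a non-zero abelian
subvariety $E\subset\Alb(X)$, which lies in the image of $a$. The set
$\alpha(X)$ contains $0$ and is stable under translation by $E$. Therefore
$\dim X=3$ and $\alpha(X)=E=\Alb(X)$ is an elliptic curve.

The group $\Aut^\circ(X)$ permutes the fibers of $\alpha$ transitively, so
$\alpha$ is smooth. Put $F:=\alpha^{-1}(0)$ and shrink $C$ so that
$a\colon C\to E$ is \'etale. The map $(c,x)\mapsto(c,g_cx)$ is an isomorphism
$C\times F\simeq C\times_EX$. Composing the family with fixed elements of
$\Aut^\circ(X)$, we see that $\alpha$ is \'etale locally trivial. In
particular, it is a fiber bundle in the classical topology. Its fiber $F$ is
connected. Otherwise $\alpha$ would factor through a connected \'etale cover of
$E$ of degree greater than one, against the universal property.
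\end{Step}

\begin{Step}[The fiber is $\A^2$]
The flows of $\partial_1$ and $\partial_2$, applied successively to a general
point, give a dominant morphism from $\A^2$ to a fiber of $\alpha$. Hence the
surface $F$ is rational, $\cO(F)^\times=\C^\times$, and $\Pi:=\pi_1(F)$ is
finite. We have an exact sequence
\[
1\to\Pi\to\pi_1(X)\to\pi_1(E)=\Z^2\to1.
\]
Take lifts $\gamma_1,\gamma_2$ of a basis of $\Z^2$. The conjugacy class of
$\gamma_2$ is finite, so $\gamma_1^l$ commutes with $\gamma_2$ for some $l>0$.
Then $\Lambda:=\langle\gamma_1^l,\gamma_2\rangle\simeq\Z^2$ has finite index in
$\pi_1(X)$ and meets $\Pi$ trivially. The corresponding finite cover $X'$ of
$X$ is a smooth affine threefold. It is a fiber bundle over an elliptic curve
$E'$ with $\pi_1(E')=\Lambda$, and its fiber is the universal cover
$\widetilde F$ of $F$.

By \cite{AnFr}, a smooth affine variety of dimension $n$ has the homotopy type
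of a CW complex of dimension at most $n$. Suppose that
$H^2(\widetilde F,\C)\neq0$. As $\Lambda$ is commutative, this representation
of $\Lambda$ has a one-dimensional quotient $\chi$. Regard $\chi^{-1}$ as a
local system on $X'$. Since $\widetilde F$ and $E'$ have no cohomology above
degree $2$, the Leray spectral sequence and Poincar\'e duality on $E'$ give
\[
H^4(X',\chi^{-1})\simeq H^2\bigl(E',H^2(\widetilde F,\C)\otimes\chi^{-1}\bigr)
\simeq\bigl(H^2(\widetilde F,\C)\otimes\chi^{-1}\bigr)_\Lambda\neq0,
\]
where the subscript denotes coinvariants. This contradicts $\dim X'=3$.

Thus $b_1(\widetilde F)=b_2(\widetilde F)=0$, and the Euler numbers satisfy
$1=e(\widetilde F)=|\Pi|\,e(F)$. It follows that $F$ is simply connected and
$H^2(F,\Z)=0$. Since $F$ is rational, $\Pic(F)$ injects into $H^2(F,\Z)$, so
$\cO(F)$ is factorial. By Miyanishi's theorem \cite{Miy}, a factorial smooth
affine surface with only constant invertible functions and a non-trivial
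$\G_a$-action is $\A^2$. Hence $F\simeq\A^2$.

Put $K:=\C(E)$ and let $R$ be the coordinate ring of the generic fiber of
$\alpha$. The affine plane has no non-trivial separable forms (\cite{Kam}), so
$R$ is a polynomial ring in two variables over $K$. By Sathaye's theorem
\cite{Sat}, a finitely generated flat domain over a discrete valuation ring
containing $\mathbb{Q}$, both of whose fibers are affine planes, is a
polynomial ring in two variables. Hence $\alpha$ is a Zariski locally trivial
$\A^2$-bundle.
\end{Step}

\begin{Step}[An inequality for $\A^2$-bundles]
For a closed point $p\in E$, write $(\alpha_*\cO_X)_p=\cO_{E,p}[u,w]$. For
$0\neq P\in R=K[u,w]$, let $\nu_p(P)$ be its order along $\alpha^{-1}(p)$,
i.e., the least order at $p$ of its coefficients. We put
\[
\delta(P):=\sum_p\nu_p(P).
\]
This finite sum is the degree of the line bundle $KP\cap\alpha_*\cO_X$. It
satisfies $\delta(PQ)=\delta(P)+\delta(Q)$ and vanishes on $K^\times$.

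Given coordinates $R=K[x,y]$, the Jacobian $\partial(x,y)/\partial(u,w)$ lies
in $K^\times$. Let $e_p$ be its order at $p$. Then
$\omega_{X/E}\simeq\alpha^*\mathcal N$ with $\mathcal N:=\cO_E(\sum_pe_p\,p)$.
As $R^\times=K^\times$, the map $\alpha^*\colon\Pic(E)\to\Pic(X)$ is injective.
So the class of $\mathcal N$ does not depend on the coordinates, and we put
$\kappa:=\deg\mathcal N=\sum_pe_p$. The {\it top form} of a polynomial means
its homogeneous part of highest total degree.

\begin{lem}\label{ineq}
Let $R=K[x,y]$, and suppose that the top forms of $f,h\in R$ are non-zero
scalar multiples of $x^m$ and $y^n$ respectively, with $m,n\ge1$. Then
\[
\frac{\delta(f)}{m}+\frac{\delta(h)}{n}\le\kappa .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{ineq}]
Let $\mathcal V_N\subset\alpha_*\cO_X$ be the subsheaf of elements of degree at
most $N$ in $x,y$. They have bounded degree in the coordinates of any local
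trivialization, so $\mathcal V_N$ is a vector bundle on $E$, of rank
$\binom{N+2}{2}$. We estimate its degree from both sides, using
\[
\sum_{i+j\le N}i=\sum_{i+j\le N}j=\binom{N+2}{3}.
\]

{\it Lower bound.} For $i+j\le N$, write $i=i_0+mi_1$ and $j=j_0+nj_1$ with
$0\le i_0<m$ and $0\le j_0<n$. Put $P_{ij}:=x^{i_0}y^{j_0}f^{i_1}h^{j_1}$. Its
top form is a non-zero multiple of $x^iy^j$, so the $P_{ij}$ form a basis of
the generic fiber of $\mathcal V_N$. The direct sum of the line bundles
$KP_{ij}\cap\alpha_*\cO_X$ is therefore a subsheaf of $\mathcal V_N$ of full
rank. Moreover, $\delta(P_{ij})$ differs from $i\delta(f)/m+j\delta(h)/n$ by a
quantity bounded independently of $i,j,N$. Hence
\begin{equation}\label{lower}
\deg\mathcal V_N\ge\binom{N+2}{3}
\Bigl(\frac{\delta(f)}{m}+\frac{\delta(h)}{n}\Bigr)-O(N^2).
\end{equation}

{\it Upper bound.} Fix $p\in E$ with a local parameter $t$. Separating the
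constant term of $x\in K[u,w]$, we write
\[
x=b+t^{c_p}x',\qquad b\in K,\quad x'\in\cO_{E,p}[u,w],
\]
where $x'$ is non-constant modulo $t$. We have $c_p=e_p=0$ for almost all $p$.
Let $D$ be the derivation $\partial/\partial y$ of $K[x,y]$. For $P\in R$,
\[
D(P)\,\frac{\partial(x,y)}{\partial(u,w)}=\frac{\partial(x,P)}{\partial(u,w)}
=t^{c_p}\,\frac{\partial(x',P)}{\partial(u,w)},
\]
and so $\nu_p(DP)\ge\nu_p(P)+c_p-e_p$.

Order the monomials $x^iy^j$ first by $j$ and then by $i$. Let
$P\in\cO_{E,p}[u,w]$ have leading term $\beta x^iy^j$ with $\beta\in K^\times$.
Then $D^jP$ lies in $K[x]=K[x']$, and its leading coefficient as a polynomial
in $x'$ is $j!\,\beta t^{ic_p}$. The reduction of $x'$ modulo $t$ is
transcendental over $\C$. Hence the value of $\nu_p$ on a polynomial in $x'$ is
the least order of its coefficients. We obtain
\[
\ord_p(\beta)+ic_p\ge\nu_p(D^jP)\ge j(c_p-e_p).
\]

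The monomial order filters $\mathcal V_N$. The graded piece of $x^iy^j$ is the
line bundle of leading coefficients $\beta$. By the last inequality, it is
contained in $\cO_E\bigl(\sum_p(ic_p+j(e_p-c_p))\,p\bigr)$. With
$c:=\sum_pc_p$, it follows that
\begin{equation}\label{upper}
\deg\mathcal V_N\le\sum_{i+j\le N}\bigl(ic+j(\kappa-c)\bigr)
=\binom{N+2}{3}\kappa .
\end{equation}
The lemma follows from \eqref{lower} and \eqref{upper} as $N\to\infty$.
\end{proof}
\end{Step}

\begin{Step}[The contradiction]
Every $g\in\Aut^\circ(X)$ satisfies $g^*\omega_{X/E}\simeq\omega_{X/E}$. Since
$a$ is surjective and $\alpha^*$ is injective, $\mathcal N$ is invariant under
all translations of $E$. Hence $\kappa=0$. We now show that $\kappa>0$.

The flows of $\partial_1,\partial_2$ preserve the fibers of $\alpha$, so they
induce non-trivial $\G_a$-actions on the generic fiber. By Rentschler's theorem
\cite{Ren}, their rings of invariants are $K[x_1]$ and $K[x_2]$, where each
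$x_i$ is a member of a coordinate system of $R$. These rings are different,
because their intersections with $\cO(X)$ are $\ker\partial_1$ and
$\ker\partial_2$.

Choose a fiber of $\alpha$ on which $\partial_1$ is non-zero. The invariants on
that fiber have transcendence degree $1$, whereas $\ker\partial_1$ has
transcendence degree $2$. So some non-zero $f\in\ker\partial_1$ vanishes on
that fiber. As $f$ is regular on $X$, we get $\delta(f)>0$, and in particular
$f\in K[x_1]\setminus K$. In the same way we find $h\in K[x_2]\setminus K$ with
$\delta(h)>0$.

It remains to choose coordinates to which Lemma \ref{ineq} applies. Call
$z_0,\dots,z_s\in R$ a {\it chain} if $R=K[z_{i-1},z_i]$ for $1\le i\le s$. In
a chain, $z_{i+1}=\lambda_iz_{i-1}+p_i(z_i)$ with $\lambda_i\in K^\times$ and a
polynomial $p_i$ over $K$. By the theorem of Jung and van der Kulk
\cite{Jung, vdK}, the automorphism group of $R$ over $K$ is generated by affine
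and triangular maps. So there is a chain with $K[z_0]=K[x_1]$ and
$K[z_s]=K[x_2]$. Take a shortest one; it has $s\ge1$. If $p_i$ were constant,
we could omit $z_i$ and $z_{i+1}$. If $p_i$ had degree $1$, we could omit
$z_i$. Hence $\deg p_i\ge2$ for all $i$.

Put $(x,y):=(z_0,z_1)$. By induction on $i\ge1$, we have
$\deg z_i\ge\deg z_{i-1}$, and the top form of $z_i$ is a scalar multiple of a
power of $y$. So the top forms of $f\in K[z_0]$ and $h\in K[z_s]$ are as in
Lemma \ref{ineq}, which gives $\kappa>0$.
\end{Step}
This contradiction completes the proof of Theorem \ref{three}.
\end{proof}

\begin{Rem}
In Example \ref{fourfold}, the factor $\A^1$ cannot be dropped. The total space
of the canonical bundle of $J$ is a non-rational affine threefold, so it is not
homogeneous by Corollary \ref{three.cor}, although its cylinder is.
\end{Rem}

\subsection{A variant for rational flexible varieties}\label{sec:flex}

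We return to a general $k$ and prove Theorem \ref{intro.C}. For a rational
variety the homomorphism $a$ is trivial, and we replace it by an invariant
built from $K_1$.

Let $E$ be an elliptic curve with affine Weierstrass equation $f(x,y)=0$. We
embed $C:=E\setminus\{0\}$ in $\A^3$ by the equations $f(x,y)=z=0$, and put
\[
B:=\{uf(x,y)+vz=1\}\subset\A^5 .
\]
The projection $B\to\A^3\setminus C$ is a $\G_a$-torsor, so $B$ is smooth and
rational. It is also the suspension $vz=1-uf(x,y)$ over $\A^3$, and suspensions
over flexible affine varieties are flexible (\cite[Theorem 0.2]{AKZ}). Hence
$B\times\SL_n$ is a smooth rational flexible affine variety for every $n\ge2$.

\begin{Thm}\label{flex}
For all sufficiently large $n$, the variety $X:=B\times\SL_n$ has a family of
automorphisms $(g_c)_{c\in C}$ in $\Aut^\circ(X)$ whose members lie in pairwise
distinct cosets of $\overline{\AAut(X)}$.
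\end{Thm}

\begin{proof}
\setcounter{Step}{0}
We first attach a point of $E$ to every matrix over $\cO(B)$, and then to every
automorphism of $X$.

\begin{Step}[Matrices]
Let $S$ be a smooth affine variety. Homotopy invariance, localization and
d\'evissage in $K$-theory (\cite[\S 7]{Qui}) give an exact sequence
\[
K_1(S\times B)\simeq K_1\bigl(S\times(\A^3\setminus C)\bigr)
\xrightarrow{\ \partial_S\ }K_0(S\times C)\to K_0(S\times\A^3).
\]
The last map factors through the pushforward from the divisor $\{z=0\}$. This
pushforward is zero by the projection formula, because every class on the
divisor extends to $S\times\A^3$ and the divisor is principal. So $\partial_S$
is surjective.

The map $\partial_S$ commutes with restriction to a point $s\in S$. Indeed, the
localization sequence with supports is functorial for pullback
(\cite[\S 5]{TT}). The d\'evissage isomorphism is the pushforward from
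$S\times C$, and it commutes with this pullback since $S\times C$ and
$\{s\}\times\A^3$ are Tor-independent in $S\times\A^3$.

We identify $\Pic(C)$ with $\Pic^0(E)=E$, so that $\cO_C(c)$ corresponds to
$c$. For $h\in\SL_n(\cO(B))$, put
\[
\varphi(h):=\det\partial_{\rm pt}[h]\in E .
\]
This is a group homomorphism. Now let $h\in\SL_n(\cO(S\times B))$. The line
bundle $\det\partial_S[h]$ on $S\times C$ extends to the smooth variety
$S\times E$. After twisting by a multiple of $S\times\{0\}$, it has degree $0$
on the fibers over $S$. Hence
\begin{equation}\label{morph}
s\mapsto\varphi(h_s)\quad\text{is a morphism }S\to E .
\end{equation}

Take $S=C$ and the diagonal $\Delta\subset C\times C$. Since $\partial_C$ is
surjective and $C\times B$ is affine, for all large $n$ there is
$h\in\GL_n(\cO(C\times B))$ with $\partial_C[h]=[\cO(\Delta)]$. We have
$\cO(C\times B)^\times=\cO(C)^\times=k^\times$, and constant matrices are
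killed by $\partial_C$. So we may assume that $\det h=1$. Then
$\varphi(h_c)=c$ for all $c\in C$.
\end{Step}

\begin{Step}[Automorphisms]
For $g\in\Aut(X)$, the map $b\mapsto{\rm pr}_2(g(b,1))$ is an element of
$\SL_n(\cO(B))$. Let $\Phi(g)\in E$ be its image under $\varphi$. By
\eqref{morph}, $\Phi$ induces a morphism on every family over a smooth variety.

The fibers of $\Phi$ are closed in $\Aut(X)$. Indeed, let
$\Sigma\subset\Aut(X)$ be a closed irreducible algebraic subset and
$\widetilde\Sigma\to\Sigma$ a resolution of singularities. The intersection of
a fiber of $\Phi$ with $\Sigma$ is the image of a closed subset of
$\widetilde\Sigma$ under this proper surjection, so it is closed.

Next, fix $g\in\Aut(X)$ and connected algebraic subgroups $G_1,\dots,G_r$. The
products $g\gamma_1\cdots\gamma_r$ with $\gamma_i\in G_i$ form a family over
the smooth rational variety $G_1\times\dots\times G_r$. Every morphism from
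this variety to $E$ is constant. So $\Phi$ is constant on $g\AAut(X)$, and
hence on its closure $g\overline{\AAut(X)}$.

Finally, take $h$ as at the end of Step 1, fix $c_0\in C$, and put
\[
g_c(b,M):=\bigl(b,\ h_c(b)\,h_{c_0}(b)^{-1}M\bigr),\qquad(b,M)\in B\times\SL_n .
\]
This family contains the identity $g_{c_0}$, so it lies in $\Aut^\circ(X)$.
Since $\Phi(g_c)=c-c_0$, its members lie in distinct cosets.
\end{Step}
This completes the proof of Theorem \ref{flex}.
\end{proof}

\subsection*{Notes on related work and remaining questions}

We list the closest earlier results, and then what is left open.

\begin{enumerate}
\item Comparing two affine torsors through their fiber product goes back to
Danielewski \cite{Dan}. Dubouloz \cite{Dub} used this method to find many
$\G_a$-actions on cylinders over a surface which has none. In \S\ref{sec:lift}
it is applied to a torsor and its translates, and the resulting automorphisms
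move points in directions which no connected algebraic subgroup reaches.

\item Blanc and Dubouloz \cite{BD} found affine surfaces, over uncountable
fields, for which the quotient of $\Aut(X)$ by the subgroup generated by all
algebraic subgroups contains a free group on uncountably many generators. So it
was known that $\AAut(X)\neq\Aut^\circ(X)$ in general. Their theorem concerns
the abstract quotient, and $\SAut(X)$ has an open orbit on their surfaces.
Theorem \ref{intro.A} shows that the two groups can have orbits of different
dimensions. Theorems \ref{intro.A} and \ref{intro.C} show that they can still
differ after taking the closure.

\item Consequently, the equality $\Aut^\circ(X)=\AAut(X)$ of Theorem \ref{per}
does not extend to all affine varieties, even up to closure. The preprint
\cite{Per} is an input to Theorem \ref{intro.B} only. Theorems \ref{intro.A}
and \ref{intro.C} are independent of it.

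\item Conjecture \ref{conj} remains open in dimension three. By Theorem
\ref{intro.B}, a complex affine counterexample of that dimension would have to
be rational. We also do not know whether the conjecture becomes true in all
dimensions under the additional hypothesis $\Alb(X)=0$.
\end{enumerate}

\end{document}
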